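\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}

\numberwithin{equation}{section}

\begin{document}

\title{The Growth Rate of Permutations Avoiding\\ an Arbitrary Set of Consecutive Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha_n(S)$ be the number of permutations of $n$ elements that avoid a set $S$ of consecutive patterns of length $m+1$. The spectral method of Ehrenborg, Kitaev and Perry describes $\alpha_n(S)$ when a certain integral operator has positive spectral radius, and they asked what happens otherwise. For every $S$ that can be avoided at all lengths, we prove that $(\alpha_n(S)/n!)^{1/n}$ is asymptotic to a positive constant divided by a product of rational powers of $n$, $\log n$, $\log\log n$, and so on. The exponents can be computed from $S$, and we determine exactly which sequences of exponents occur. As a corollary, $\alpha_n(S)$ is either at least $r^n \cdot n!$ for some $r>0$ or at most $C^n \cdot (n!)^{1-1/m}$, and this gap is sharp.
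\end{abstract}

\section{Introduction}

In this paper we determine how fast the number of permutations avoiding a set of consecutive patterns grows, with no assumption on the set. Given distinct real numbers $x_1,\ldots,x_n$, write $\Pi(x_1,\ldots,x_n)$ for the permutation in $\Sym_n$ whose entries have the same relative order. Fix $m\geq 2$ and $S\subseteq\Sym_{m+1}$. A sequence \emph{avoids} $S$ if no $m+1$ adjacent entries form a pattern in $S$. Let $\alpha_n(S)$ count the permutations in $\Sym_n$ that avoid $S$. Then $p_n=\alpha_n(S)/n!$ is the probability that a uniform random point of $[0,1]^n$ avoids $S$. In particular $p_{n+n'}\leq p_n\cdot p_{n'}$.

Ehrenborg, Kitaev and Perry~\cite{EKP} wrote $p_n=(T^{n-m}\mathbf{1},\mathbf{1})$, where $T$ acts on $L^2([0,1]^m)$ by
$$
(Tf)(x_1,\ldots,x_m)=\int_0^1\chi(t,x_1,\ldots,x_m)\cdot f(t,x_1,\ldots,x_{m-1})\,dt
$$
and $\chi$ is the indicator function of the points whose pattern is not in $S$. Their main theorem expands $p_n$ in powers of the largest nonzero eigenvalues of $T$, provided that these are simple. They also proved that the spectral radius is given by
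\begin{equation}
r(T)=\lim_{n\to\infty}p_n^{1/n}.
\label{equation_radius}
\end{equation}
When $r(T)=0$, that is, when $T$ is a Volterra operator, these results only say that $p_n$ decays faster than every exponential. The asymptotic behavior in this case is posed as a question in the last section of~\cite{EKP}.

We use two directed graphs from~\cite{EKP}. The finite graph $G_S$ has vertex set $\Sym_m$, and each $\tau\in\Sym_{m+1}\setminus S$ gives an edge from $\Pi(\tau_1,\ldots,\tau_m)$ to $\Pi(\tau_2,\ldots,\tau_{m+1})$. The infinite graph $H_S$ has an edge from $(x_1,\ldots,x_m)$ to $(x_2,\ldots,x_{m+1})$ whenever $x_1,\ldots,x_{m+1}$ are distinct points of $(0,1)$ whose pattern is not in $S$. If $G_S$ has no directed cycle, then $\alpha_n(S)=0$ for large $n$. Our main result covers every other set $S$. Let $\log^{(j)}$ denote the $j$-fold iterated logarithm.

\begin{theorem}
\label{theorem_main}
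Suppose that $G_S$ has a directed cycle. Then there are a constant $c>0$, an integer $k\leq m$ and non-negative rational numbers $a_1,\ldots,a_k$ with $a_1+\cdots+a_k\leq 1$ such that
\begin{equation}
\left(\frac{\alpha_n(S)}{n!}\right)^{1/n}\sim
\frac{c}{n^{a_1}\cdot(\log n)^{a_2}\cdot(\log\log n)^{a_3}\cdots(\log^{(k-1)}n)^{a_k}} .
\label{equation_main}
\end{equation}
There is an algorithm that computes the exponents from $S$. If $H_S$ has a directed cycle, then all the exponents vanish and $c=r(T)$. Otherwise $r(T)=0$ and $a_1\geq 1/m$.
\end{theorem}

\begin{corollary}
For every $S\subseteq\Sym_{m+1}$, either $\alpha_n(S)\geq r^n\cdot n!$ for some $r>0$ and all $n$, or $\alpha_n(S)\leq C^n\cdot(n!)^{1-1/m}$ for some $C$ and all $n$. It is decidable which alternative holds.
\end{corollary}

The list of growth rates in Theorem~\ref{theorem_main} cannot be shortened.

\begin{theorem}
\label{theorem_converse}
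Let $a_1,\ldots,a_k$ be non-negative rational numbers with $a_1>0$ and $a_1+\cdots+a_k\leq1$. Then \eqref{equation_main} holds with these exponents for some $m$, some $S\subseteq\Sym_{m+1}$ and some $c>0$. Moreover, for each $m\geq2$ there is a set $S\subseteq\Sym_{m+1}$ with $a_1=1/m$.
\end{theorem}

When $H_S$ has a cycle, standard spectral theory sharpens \eqref{equation_main} without any simplicity assumption. We record this for completeness.

\begin{proposition}
\label{proposition_positive}
Suppose that $H_S$ has a directed cycle. Then there are $r<r(T)$ and polynomials $q_0,\ldots,q_{d-1}$, all of the same degree and with positive leading coefficients, such that $\alpha_n(S)/n!=q_{n\bmod d}(n)\cdot r(T)^n+O(r^n)$.
\end{proposition}

\begin{example}
Two of the Volterra examples in~\cite{EKP} are $S=\{132,231\}$, where $\alpha_n(S)=2^{n-1}$, and $S=\{312,321\}$, where $\alpha_n(S)$ counts involutions. The right-hand side of \eqref{equation_main} is $2e/n$ in the first case and $\sqrt{e/n}$ in the second.
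\end{example}

\begin{example}
\label{example_log}
Logarithms already appear for patterns of length three. For $S=\{132,312,321\}$ the exponents are $a_1=a_2=1/2$, so $\alpha_n(S)^{1/n}$ is asymptotic to a constant times $\sqrt{n/\log n}$. See Section~\ref{section_examples}.
\end{example}

We end the introduction with an account of earlier work; see~\cite{Elizalde_survey} for a survey. Asymptotics for individual patterns go back to Elizalde and Noy~\cite{Elizalde_Noy}, and Elizalde~\cite{Elizalde} proved that $p_n^{1/n}$ has a positive limit when $S$ is a single pattern. Sets of patterns of length three were studied by Kitaev~\cite{Kitaev}. The spectral method was extended to weights by Ehrenborg and Jung~\cite{Ehrenborg_Jung}. Ehrenborg~\cite{Ehrenborg} expressed the traces of powers of $T$ by cyclic avoidance, and the qualitative statement that $r(T)>0$ exactly when $H_S$ has a cycle is closely related to his formula. It is also an analogue of the dichotomy between thin and thick timed languages of Asarin, Basset and Degorre~\cite{ABD,Basset_Asarin}, which rests on Simon's factorization forests~\cite{Simon}. We know of no earlier general result giving the rate of decay when $r(T)=0$.

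Our proofs also use factorization forests, together with Stanley's chain polytope~\cite{Stanley} and the volume estimate of Kahn and Kim~\cite{Kahn_Kim}. Colcombet, Daviaud and Zuleger~\cite{CDZ} obtained rational exponents for a different quantity, the growth of max-plus automata. The plan of approximating a semigroup of tropical matrices by induction on a factorization forest is taken from Colcombet and Daviaud~\cite{Colcombet_Daviaud}. Here it is applied to volumes and combined with Wilkie's theorem~\cite{Wilkie}.

Sections~\ref{section_walks} and~\ref{section_exponents} find the exponents. Section~\ref{section_limit} shows that the constant $c$ exists, and Section~\ref{section_converse} proves Theorem~\ref{theorem_converse}.

\section{Walks and their posets}
\label{section_walks}

A \emph{graph over $G_S$} is a finite directed graph $G$, with loops and multiple edges allowed, together with a homomorphism to $G_S$. Each edge of $G$ is thus labeled by a pattern outside $S$. The main case is $G=G_S$; the others are needed for an induction. In this section and the next, $G$ is a graph over $G_S$ that has a directed cycle, and constants may depend on $G$ and $m$.

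\subsection{The cost of a walk}

Let $w$ be a walk in $G$ with $n=|w|\geq1$ edges, labeled $\tau^1,\ldots,\tau^n$. A \emph{realization} of $w$ is a sequence of distinct reals $x_{1-m},\ldots,x_n$ with $\Pi(x_{t-m},\ldots,x_t)=\tau^t$ for all $t$. Any realization of a subwalk extends to one of $w$, by adding one entry at a time on either side. Hence the comparisons prescribed by the labels generate a partial order $\preceq$ on $\{1-m,\ldots,n\}$, and the order of a subwalk is the restriction of the order of $w$. We call $1,\ldots,n$ the \emph{positions} of $w$.

For $0\leq t\leq n$ the \emph{window} $W_t=\{t-m+1,\ldots,t\}$ is a chain, and we give its elements the \emph{ranks} $1,\ldots,m$ from bottom to top. A label only compares indices at distance at most $m$. This gives the \emph{separation property}: if $i\leq t$ and $j>t-m$ are comparable, then some element of $W_t$ lies weakly between them in the order $\preceq$.

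A vector $\xi\in(0,\infty)^n$ is \emph{admissible} if its sum over every chain of positions is at most $1$. Define the \emph{cost} of $w$ by
$$
F(w)=\min\Big\{-\sum_{i=1}^n\log\xi_i \::\: \xi\text{ is admissible}\Big\}\geq 0,
$$
and let $F_G(n)$ be the least cost of a walk in $G$ with $n$ edges. Stanley~\cite{Stanley} proved that, for any poset on $n$ elements, the polytope of non-negative vectors whose chain sums are at most $1$ has volume equal to the number of linear extensions divided by $n!$.

\begin{lemma}
\label{lemma_cost}
For $G=G_S$ we have $p_n\geq e^{-F_G(n)}$ and $p_{n+m}\leq e^{-F_G(n)+O(n)}$.
\end{lemma}
\begin{proof}
The following argument is that of~\cite{Kahn_Kim}. Let $\xi^*$ attain $F(w)$. The polytope of admissible vectors contains the box below $\xi^*$. By the first-order condition at $\xi^*$, it lies in the simplex $\sum\xi_i/\xi_i^*\leq n$. So its volume is between $e^{-F(w)}$ and $e^{n-F(w)}$. Every linear extension of the poset of positions avoids $S$, which gives the first bound. Every $S$-avoiding sequence of length $n+m$ realizes one of $e^{O(n)}$ walks, which gives the second.
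\end{proof}

\subsection{Types and captured positions}

For a rank $a$, let $u_w(a)$ be the least rank in $W_n$ of an element that is weakly above the element of rank $a$ in $W_0$. If there is none, put $u_w(a)=m+1$, and put $u_w(m+1)=m+1$. Dually, let $d_w(a)$ be the greatest rank in $W_n$ of an element weakly below it, with $0$ in place of $m+1$. These maps are weakly increasing, and separation gives $u_{vw}=u_w\circ u_v$ and $d_{vw}=d_w\circ d_v$. The \emph{type} $[w]$ consists of $u_w$, $d_w$ and the first and last vertices of $w$. The types form a finite semigroup once we adjoin a zero for products of walks that do not meet.

For a position $i$, let $\inn^-(i)$ be the greatest rank in $W_0$ of an element $\preceq i$, or $0$ if there is none. Let $\out^+(i)$ be the least rank in $W_n$ of an element $\succeq i$, or $m+1$ if there is none. Define $\inn^+(i)$ and $\out^-(i)$ dually. These four numbers are the \emph{profile} of $i$. Consider a concatenation $vyv'$, where $y$ may be empty, and positions $i$ of $v$ and $j$ of $v'$, with profiles taken in $v$ and $v'$. By separation,
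\begin{equation}
i\prec j \quad\Longleftrightarrow\quad u_y(\out^+(i))\leq\inn^-(j),
\label{equation_profile}
\end{equation}
and there is a dual criterion for $i\succ j$.

Let $v$ be a closed walk. A position $i$ of $v$ is \emph{captured} if, in the repetition $vvv\cdots$, it is comparable with $i+r|v|$ for some $r\geq1$. Let $\kappa(v)$ be the number of captured positions. By transitivity we may replace $r$ by any multiple of $r$, so $\kappa(v^s)=s\cdot\kappa(v)$.

\begin{lemma}
\label{lemma_gap}
Either $\kappa(v)=0$ or $\kappa(v)\geq|v|/m$. The graph $H_S$ has a directed cycle if and only if $\kappa(v)=0$ for some closed walk $v$ in $G_S$.
\end{lemma}
\begin{proof}
Repeat $v$ in both directions. Draw an arrow from $i$ to $j$ in $\mathbb{Z}/|v|\mathbb{Z}$ whenever a label prescribes $i\prec j$. A position is captured exactly when it lies on a directed cycle of arrows. Such a cycle lifts to a chain that crosses at least one full period in steps of length at most $m$. Hence, if there is a cycle, any $m$ consecutive positions include a captured one. There is no cycle exactly when the prescribed comparisons can be satisfied by a sequence of period $|v|$ in $(0,1)$, and such a sequence is a closed walk in $H_S$.
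\end{proof}

Let $e$ be a nonzero idempotent type, with maps $u$ and $d$. A \emph{rising landmark} of $e$ is a fixed point $c\in\{1,\ldots,m\}$ of $u$, and a \emph{falling landmark} is such a fixed point of $d$. In a product $v_1\cdots v_r$ of walks of type $e$, let $c_j$ be the element of rank $c$ in the window that ends $v_j$, and let $c_0$ be the one in $W_0$. Then $c_0\preceq c_1\preceq\cdots$ for a rising landmark, and the reverse holds for a falling one. No rank is both, so $e$ has at most $m$ landmarks.

\begin{lemma}
\label{lemma_landmark}
A position $i$ of a walk of type $e$ is captured if and only if $u(\out^+(i))\leq c\leq\inn^-(i)$ for some rising landmark $c$, or the dual condition holds for some falling landmark. For a position of $v_j$ in the product above, with $j<r$, the first condition says that $c_{j-1}\preceq i\preceq c_{j+1}$.
\end{lemma}
\begin{proof}
Since $u$ is idempotent, \eqref{equation_profile} shows that $i$ is below one of its later translates exactly when $u(\out^+(i))\leq\inn^-(i)$. In that case $c=u(\out^+(i))$ is a rising landmark. The last assertion follows from the definitions and separation.
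\end{proof}

\subsection{The cost of a product}

\begin{proposition}
\label{proposition_products}
There is a constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] $F(v)+F(v')\leq F(vv')\leq F(v)+F(v')+|vv'|\cdot\log2$.
\item[(b)] If $v$ is closed, then $F(v^r)\leq r\cdot F(v)+r\cdot\kappa(v)\cdot\log r+Cr|v|$.
\item[(c)] If $w=v_1\cdots v_r$, where all the $v_j$ have the same idempotent type, and $n=|w|$, $n_j=|v_j|$, then
$$
F(w)\geq\sum_{j=1}^r\Big(F(v_j)+\kappa(v_j)\cdot\log\frac{n}{n_j}\Big)-Cn .
$$
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), restrict an admissible vector, or concatenate two admissible vectors and divide by $2$.

For (b), let $\xi$ be optimal for $v$. In each copy of $v$ use $\xi_i/r$ at the captured positions and $\xi_i$ at the others. The captured positions contribute at most $1$ to any chain. If two comparable positions in different copies have the same profile, then they are captured, by \eqref{equation_profile}. So a chain has uncaptured positions in at most $(m+1)^4$ copies. Dividing the vector by $1+(m+1)^4$ makes it admissible.

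For (c), let $\xi$ be optimal for $w$. Let $K_{j,c}$ be the set of positions of $v_j$ that satisfy the condition of Lemma~\ref{lemma_landmark} for the landmark $c$, and let $\delta_{j,c}$ be the largest sum of $\xi$ over a chain in $K_{j,c}$. The element $c_{j+1}$ lies between $K_{j,c}$ and $K_{j+2,c}$. Hence the chains for all $j$ of one parity form a single chain, and $\sum_j\delta_{j,c}\leq2$. Put $\delta_j=n_j/n+\sum_c\delta_{j,c}$, so that $\sum_j\delta_j\leq2m+1$. The vector that equals $\xi_i/(2\delta_j)$ at the captured positions of $v_j$ and $\xi_i/2$ at its other positions is admissible for $v_j$. Therefore
$$
\sum_j F(v_j)\leq F(w)+n\log2+\sum_j\kappa(v_j)\log\delta_j .
$$
Finally, since $\delta_jn/n_j\geq1$ and $\kappa(v_j)\leq n_j$, we have
$\sum_j\kappa(v_j)\log(\delta_jn/n_j)\leq\sum_j\delta_jn\leq(2m+1)n$.
\end{proof}

We combine these estimates using the following theorem. Let $\varphi$ be a homomorphism from the nonempty words over an alphabet to a finite semigroup $\mathcal{M}$. A \emph{factorization tree} of a word is a rooted ordered tree whose leaves are the letters of the word, in order, and whose inner nodes are of two kinds. A \emph{binary} node has two children. At an \emph{idempotent} node, the subwords below the children all have the same idempotent image under $\varphi$.

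\begin{theorem}[Simon~\cite{Simon}]
\label{theorem_Simon}
Every word has a factorization tree of height at most $9|\mathcal{M}|$.
\end{theorem}

\section{The exponents}
\label{section_exponents}

\subsection{The critical graph}

Define
$$
\rho=\rho(G)=\inf\{\kappa(v)/|v| \::\: v\text{ is a closed walk in }G\}.
$$
Some power of a closed walk has idempotent type, so it is enough to consider such walks. Let $\rk(G)$ be the least number of landmarks of a nonzero idempotent type.

For each such type $e$ we construct a graph $B_e$ over $G_S$. Adjoin an identity $1$ to the semigroup of types. The vertices of $B_e$ are the pairs $(s,t)$ with $st=e$. For every edge $x$ of $G$ and all $s,t$ with $s[x]t=e$, there is an edge from $(s,[x]t)$ to $(s[x],t)$ with the label of $x$. A walk from $(1,e)$ to $(e,1)$ is called \emph{complete}, and we discard everything that lies on no complete walk. The complete walks correspond bijectively to the walks of type $e$ in $G$.

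The $i$th position of such a walk lies in $W_i$, so its profile is determined by the triple $s,x,t$ on the $i$th edge. By Lemma~\ref{lemma_landmark} we can therefore \emph{mark} some edges of $B_e$ so that $\kappa(v)$ is the number of marked edges on the complete walk $v$.

A complete walk decomposes into a complete simple path and simple cycles, and any cycle can be repeated arbitrarily often inside a complete walk. Hence $\rho$ is the least proportion of marked edges on a complete simple path or a simple cycle of one of the graphs $B_e$. The infimum is attained exactly when a complete simple path has this proportion. In particular $\rho$ is rational, and we can compute it and decide whether it is attained.

Suppose that $\rho$ is not attained. Give marked edges the \emph{weight} $1-\rho$ and the other edges the weight $-\rho$. A complete walk $v$ then has weight $\kappa(v)-\rho|v|>0$. Every cycle has non-negative weight, and some simple cycle has weight zero. Call an edge \emph{critical} if it lies on a simple cycle of weight zero. The \emph{critical graph} $G'$ is formed by the critical edges in the disjoint union of the $B_e$. It is a graph over $G_S$ that has a cycle.

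\begin{lemma}
\label{lemma_critical}
Suppose that $\rho(G)$ is not attained.
\begin{enumerate}
\item[(a)] There is $\gamma\in(0,1]$ such that every complete walk with $q$ non-critical edges has weight at least $\gamma(q+1)$.
\item[(b)] The weights of the walks in $G'$ are bounded in absolute value.
\item[(c)] We have $\rho(G')\geq\rho(G)$ and $\rk(G')>\rk(G)\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), decompose the walk as above. The simple path has positive weight, and so does every simple cycle that contains a non-critical edge. There are finitely many such paths and cycles.

For (b), let $\psi(b)$ be the least weight of a walk from $(1,e)$ to the vertex $b$. An edge from $b$ to $b'$ has weight at least $\psi(b')-\psi(b)$, and equality must hold along a cycle of weight zero. So weights in $G'$ telescope.

For (c), closed walks in $G'$ project to closed walks in $G$, so $\rho(G')\geq\rho(G)$. A type without landmarks would give a walk with $\kappa=0$, and then $\rho$ would be attained. Thus $\rk(G)\geq1$.

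Now let $z$ be a closed walk of idempotent type in $G'$, lying in $B_e$. Choose $x$ and $y$ such that $xz^ry$ is complete for all $r\geq1$. The map $u_z\circ u_x$ sends the rising landmarks of $e$ injectively to those of $z$, with left inverse $u_y$. The same holds for falling landmarks. It suffices to show that these two injections are not both bijections.

Suppose that they are. Let $i$ be a captured position of $z$, placed in the $j$th copy of $z$ in $xz^ry$, where $1<j<r$. By duality we may assume that $c'_{j-1}\preceq i\preceq c'_{j+1}$ for a rising landmark $c'$ of $z$. Write $c'=u_z(u_x(c))$, where $c=u_y(c')$ is a landmark of $e$. Then $i$ lies above the element of rank $c$ in the first window of $xz^ry$, and below the element of rank $c$ in its last window. So $i$ is captured in $xz^ry$. Together with (b), this gives
$$
(r-2)\cdot\kappa(z)\leq\kappa(xz^ry)=\rho r|z|+O(1)\qquad\text{as }r\to\infty .
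$$
Hence $\kappa(z)\leq\rho|z|$, and $\rho$ is attained. This is a contradiction.
\end{proof}

Put $G_1=G$, and put $G_{j+1}=G_j'$ as long as $\rho(G_j)$ is not attained. Since $\rk\leq m$, part (c) shows that this process stops at a graph $G_k$ with $k\leq m$. Define
\begin{equation}
a_1=\rho(G_1),\qquad a_j=\rho(G_j)-\rho(G_{j-1})\quad(2\leq j\leq k).
\label{equation_exponents}
\end{equation}
These are computable non-negative rational numbers with sum $\rho(G_k)\leq1$.

\subsection{The least cost}

Let $L_1(x)=\log\max(x,1)$ and $L_{j+1}=L_1\circ L_j$. A \emph{gauge} is a finite linear combination of the $L_j$ whose coefficients are non-negative and have sum at most $1$. Every gauge $h$ satisfies
\begin{equation}
0\leq h(y)-h(x)\leq\log(y/x)\qquad(0<x\leq y).
\label{equation_Lipschitz}
\end{equation}
Since $\log(y/\ell)\leq\gamma y/\ell+\log(1/\gamma)$, it follows that
\begin{equation}
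\ell\cdot h(y)\leq\ell\cdot h(\ell)+\gamma y+\ell\cdot\log(1/\gamma)
\qquad(\ell\geq1,\ y\geq0,\ 0<\gamma\leq1).
\label{equation_tradeoff}
\end{equation}
This inequality is the source of the iterated logarithms. If a walk is cut into pieces and each cut costs a multiple of $\log n$, then pieces of length about $\log n$ are optimal.

\begin{theorem}
\label{theorem_cost}
Let $g=a_1L_1+\cdots+a_kL_k$, with coefficients given by \eqref{equation_exponents}. Then $F_G(n)=n\cdot g(n)+O(n)$.
\end{theorem}
\begin{proof}
Define the \emph{excess} of a walk by $E(w)=F(w)-\rho|w|\log|w|$. A single edge has excess $0$. Parts (a) and (c) of Proposition~\ref{proposition_products} give, in the notation used there,
\begin{align}
E(vv')&\geq E(v)+E(v')-|vv'|\cdot\log2,
\label{equation_binary}\\
E(v_1\cdots v_r)&\geq\sum_j\Big(E(v_j)+(\kappa(v_j)-\rho n_j)\cdot\log\frac{n}{n_j}\Big)-Cn .
\label{equation_idempotent}
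\end{align}
Note that $\kappa(v_j)-\rho n_j\geq0$. Given any factorization $w=z_1\cdots z_s$, apply Theorem~\ref{theorem_Simon} with the $z_i$ as letters. Each level of the tree loses $O(|w|)$, so
\begin{equation}
E(z_1\cdots z_s)\geq E(z_1)+\cdots+E(z_s)-O(|w|),
\label{equation_superadditive}
\end{equation}
uniformly in $s$.

We use induction on $k$. If $k=1$, then \eqref{equation_superadditive} for single edges gives $F_G(n)\geq\rho n\log n-O(n)$. For the upper bound, take $v$ attaining $\rho$ and $r=\lceil n/|v|\rceil$, apply Proposition~\ref{proposition_products}(b), and pass to a prefix of $v^r$.

Now let $k\geq2$, and put $h=a_2L_1+\cdots+a_kL_{k-1}$ and $H=h\circ L_1$. Thus $g=\rho L_1+H$. The induction hypothesis says that the least excess of a walk in $G'$ with $\ell$ edges is $\ell\cdot h(\ell)+O(\ell)$. Here the excess is still defined with $\rho=\rho(G)$.

For the upper bound, take an optimal walk in $G'$ with $\ell=\lceil\log n\rceil$ edges. Extend it to a complete walk $v$ by adding a bounded number of edges. Then $F(v)\leq\rho\ell\log\ell+\ell h(\ell)+O(\ell)$, and $\kappa(v)=\rho\ell+O(1)$ by Lemma~\ref{lemma_critical}(b). With $r=\lceil n/|v|\rceil$ we have $r\ell\leq n+\ell$ and $r\log r=O(n)$. Hence
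$$
F_G(n)\leq F(v^r)\leq r\ell\cdot\big(\rho\log(r\ell)+h(\ell)\big)+O(r\log r)+O(n)\leq n\cdot g(n)+O(n).
$$

For the lower bound we prove that $E(w)\geq nH(n)-O(n)$, where $n=|w|$. We use induction on the height of a factorization tree whose leaves are the edges of $w$. The implied constant grows with the height, which is bounded. Leaves are trivial, and binary nodes are handled by \eqref{equation_binary} and \eqref{equation_Lipschitz}. At an idempotent node it suffices, by \eqref{equation_idempotent}, to show that each child satisfies
\begin{equation}
E(v_j)+(\kappa(v_j)-\rho n_j)\cdot\log\frac{n}{n_j}\geq n_j\cdot H(n)-O(n_j).
\label{equation_child}
\end{equation}
If $n_j\geq\sqrt n$, then $H(n)\leq H(n_j)+\log2$, and \eqref{equation_child} follows from the induction on the height.

If $n_j<\sqrt n$, view $v_j$ as a complete walk. Cut it into its $q$ non-critical edges and its maximal critical subwalks, obtaining pieces $z_1,\ldots,z_s$ with $s\leq2q+1$. Each piece satisfies $E(z_i)\geq|z_i|\cdot h(|z_i|)-O(|z_i|)$. By Lemma~\ref{lemma_critical}(a), the second term of \eqref{equation_child} is at least $s\cdot(\gamma/4)\cdot\log n$. By \eqref{equation_superadditive}, the left-hand side of \eqref{equation_child} is therefore at least
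$$
\sum_{i=1}^s\Big(|z_i|\cdot h(|z_i|)+\frac{\gamma}{4}\cdot\log n\Big)-O(n_j).
$$
By \eqref{equation_tradeoff} with $y=\log n$, this is at least $n_j\cdot h(\log n)-O(n_j)$.
\end{proof}

From now on $g$ is the gauge of $G=G_S$. By Lemma~\ref{lemma_cost} and Theorem~\ref{theorem_cost},
\begin{equation}
p_n=\exp\big(-n\cdot(g(n)+\phi_n)\big),\qquad\text{where the sequence $\phi_n$ is bounded}.
\label{equation_phi}
\end{equation}
If $H_S$ has a cycle, then Lemma~\ref{lemma_gap} shows that $\rho(G_S)=0$ is attained. So $g=0$, and \eqref{equation_radius} gives \eqref{equation_main} with $c=r(T)>0$. If $H_S$ has no cycle, then $a_1\geq1/m$ by the same lemma, and $r(T)=0$. To finish the proof of Theorem~\ref{theorem_main}, it remains to show that $\phi_n$ converges in this second case.

\begin{proof}[Proof of Proposition~\ref{proposition_positive}]
The operator $T^m$ is compact~\cite{EKP}, so the nonzero spectrum of $T$ consists of poles of the resolvent, and finitely many of them have modulus $r(T)>0$. For a positive operator whose spectral radius is such a pole, the peripheral spectrum is cyclic: with $r(T)\cdot\omega$ it contains $r(T)\cdot\omega^j$ for all $j$; see~\cite[Section~V.4]{Schaefer}. Hence all these $\omega$ are $d$th roots of unity for some $d$. Taking residues gives the stated formula with some real polynomials $q_i$. Submultiplicativity and \eqref{equation_radius} imply $p_n\geq r(T)^n$, so every $q_i$ has a positive leading coefficient. Finally, $p_{n+1}\leq p_n$ gives $\deg q_{i+1}\leq\deg q_i$ for all $i$ modulo $d$.
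\end{proof}

\section{Existence of the constant}
\label{section_limit}

We approximate the generating function $P(z)=\sum_{n\geq1}p_nz^n$ by functions that cannot oscillate. Call a function with values in $[0,\infty]$ \emph{definable} if it is first-order definable, with parameters, in the real field with exponentiation. This class contains the semialgebraic functions. It is closed under sums, products, composition, real powers and suprema over definable sets. By Wilkie's theorem~\cite{Wilkie} this structure is o-minimal. Consequently, a definable function of one real variable has a limit, possibly infinite, at infinity; see~\cite[Chapter~3]{van_den_Dries}.

\begin{theorem}
\label{theorem_definable}
For every $\lambda>1$ there is a definable function $f$ such that $P(z)\leq f(z)\leq P(\lambda z)$ for all $z>0$.
\end{theorem}

\subsection{Max-plus matrices and tame languages}

Encode a permutation $\pi$ by the word whose $t$th letter is $\Pi(\pi_{\max(1,t-m)},\ldots,\pi_t)$. Call a word \emph{valid} if it encodes an $S$-avoiding permutation. This is a condition on the first letter and on pairs of adjacent letters. The permutations with a given valid code $w$ are the linear extensions of a poset on $\{1,\ldots,|w|\}$, whose order is the transitive closure of comparisons read from the letters. The statement ``$w$ is valid and $J$ is a chain'' is thus expressible in monadic second-order logic. By B\"uchi's theorem~\cite{Buchi}, there is a finite automaton that reads $w$ with the letters in $J$ marked and accepts exactly when this statement holds. Let $Q$ be its set of states and $N=|Q|$.

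In this section a \emph{matrix} is a $Q\times Q$ array with entries in $[0,\infty)\cup\{-\infty\}$, and products are max-plus products:
$$
(AB)(a,b)=\max_{q\in Q}\big(A(a,q)+B(q,b)\big).
$$
So an entry of a product is the largest weight of a path of states that takes one step for each factor. Sums, inequalities and multiplication by positive scalars are entrywise. Note that $(\lambda A)(\lambda B)=\lambda(AB)$. The \emph{support} of a matrix is the relation on $Q$ formed by its finite entries.

For a letter $\sigma$ and $t>0$, let $A(\sigma,t)(a,b)$ be $t$ if the automaton has a transition from $a$ to $b$ on the marked letter $\sigma$. Otherwise let it be $0$ if there is such a transition on the unmarked letter, and $-\infty$ if there is neither. For a word $w=\sigma_1\cdots\sigma_n$ and $\xi\in(0,\infty)^n$, put $A(w,\xi)=A(\sigma_1,\xi_1)\cdots A(\sigma_n,\xi_n)$. Its support depends only on $w$, and taking supports is a homomorphism to a finite semigroup.

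A \emph{bound} for a relation $s$ is a matrix with support $s$ whose finite entries are positive. For a set $\cL$ of nonempty words of support $s$ and a bound $D$ for $s$, define
$$
\mu_{\cL}(D)=\sum_{w\in\cL}\vol\{\xi\in(0,\infty)^{|w|} \::\: A(w,\xi)\leq D\}\in[0,\infty].
$$
Each term is positive, and replacing $D$ by $\lambda D$ multiplies the term of $w$ by $\lambda^{|w|}$. We call $\cL$ \emph{tame} if for every $\lambda>1$ there is a definable function $f_{\cL}$ with
$$
\mu_{\cL}(D)\leq f_{\cL}(D)\leq\mu_{\cL}(\lambda D)\qquad\text{for all bounds }D .
$$
A single term is the volume of a polyhedron with fixed facet normals, so it is either infinite or a piecewise polynomial function of $D$. Hence $\mu_{\cL}$ is semialgebraic when $\cL$ is finite, and finite sets are tame.

\begin{lemma}
\label{lemma_constants}
Suppose that for every $\lambda>1$ there are a definable $f$ and a constant $C$ with $\mu_{\cL}(D)\leq Cf(\lambda D)$ and $f(D)\leq C\mu_{\cL}(\lambda D)$ for all $D$. Then $\cL$ is tame.
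\end{lemma}
\begin{proof}
Choose $\ell$ with $1+C^2\lambda^{-\ell}\leq\lambda$, and let $\mu_0$ be the part of $\mu_{\cL}$ coming from words of length less than $\ell$. The definable function $f'(D)=\mu_0(D)+C\lambda^{-\ell}f(\lambda^2D)$ satisfies
$$
\mu_{\cL}(D)\leq\mu_0(D)+\lambda^{-\ell}\mu_{\cL}(\lambda D)\leq f'(D)\leq\lambda\cdot\mu_{\cL}(\lambda^3D)\leq\mu_{\cL}(\lambda^4D).
\qedhere
$$
\end{proof}

Let $e$ be an idempotent relation on $Q$; in particular $e$ is transitive. A step $(q,q')\in e$ is \emph{internal} if also $(q',q)\in e$, and is a \emph{jump} otherwise. The internal steps form an equivalence relation on the states $q$ with $(q,q)\in e$, and we call its blocks \emph{classes}. A path makes fewer than $N$ jumps and never returns to a class that it has left. From now on we write $\lambda=1+\varepsilon$ with $0<\varepsilon<1$.

\begin{lemma}
\label{lemma_rounding}
There is a constant $C_0\geq1$, depending only on $N$ and $\varepsilon$, with the following property. Let $s_1,\ldots,s_K$ be relations, where either $K=2$ or all $s_j$ equal the same idempotent $e$. Let $D$ be a bound for their product and let $\Lambda>0$. Then there are at most $C_0^K$ sequences of bounds $(B_1,\ldots,B_K)$, each with $B_1\cdots B_K\leq\lambda D$, such that the following holds. Every sequence of matrices $A_j$ with supports $s_j$, entries at most $\Lambda$ and product at most $D$ satisfies $A_j\leq B_j$ for all $j$, for one of these sequences.
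\end{lemma}
\begin{proof}
Consider the entry $(q,q')$ of $A_j$. If no path through all $K$ factors uses it, replace it by $\Lambda$. Otherwise let $\Delta$ be the least value of $D(a,b)$ such that a path from $a$ to $b$ uses it. The entry is at most $\Delta$. If $1<j<K$ and the step is internal, round the entry up to a positive multiple of $\varepsilon\Delta/(2K)$. In all other cases round it up to a positive multiple of $\varepsilon\Delta/(2N+2)$. A path has at most $N+1$ steps of the second kind, so a path from $a$ to $b$ gains at most $\varepsilon D(a,b)$.

Each entry of the second kind has a bounded number of possible rounded values. For a fixed internal step $(q,q')$, the number $\Delta$ is the same for all $1<j<K$. Paths that alternate between $q$ and $q'$ show that the entries $A_j(q,q')$ with $1<j<K$ and $j$ of a given parity have sum at most $\Delta$. So their rounded values are given by positive integers with total at most $4K/\varepsilon+K$. There are at most $2^{4K/\varepsilon+K}$ such sequences of integers.
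\end{proof}

Whenever we use this lemma to bound a volume, the resulting estimate is independent of $\Lambda$. We then let $\Lambda\to\infty$ by monotone convergence without further mention.

\begin{proposition}
\label{proposition_concatenation}
If $\cL_1$ and $\cL_2$ are tame, then so is the concatenation $\cL_1\cL_2$. If they have the same support, then $\cL_1\cup\cL_2$ is also tame.
\end{proposition}
\begin{proof}
For the union, apply Lemma~\ref{lemma_constants} to $f_{\cL_1}+f_{\cL_2}$. For $\cL=\cL_1\cL_2$, put
$$
f(D)=\sup\{f_{\cL_1}(B_1)\cdot f_{\cL_2}(B_2) \::\: B_1B_2\leq D\}.
$$
Lemma~\ref{lemma_rounding} gives $\mu_{\cL}(D)\leq C_0^2f(\lambda D)$. A word of length $n$ has at most $n\leq\lambda^n/\varepsilon$ factorizations into two words, so $f(D)\leq\varepsilon^{-1}\mu_{\cL}(\lambda^2D)$. Now apply Lemma~\ref{lemma_constants}.
\end{proof}

\subsection{Iterating an idempotent}

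Fix an idempotent relation $e$, and let $Z$ be the matrix with support $e$ whose finite entries are zero. Then $ZZ=Z$, and $Z\leq A$ for every matrix $A$ with support $e$. The next lemma replaces a long product by a bounded number of powers.

\begin{lemma}
\label{lemma_rearrange}
There is a number $R$, depending only on $N$ and $\varepsilon$, with the following property. Let $A_1,\ldots,A_k$ be matrices with support $e$ and $ZA_jZ=A_j$, and let $\beta_1,\ldots,\beta_k$ be real numbers. Then there is a possibly empty sequence of indices $j_1,\ldots,j_l$, consisting of at most $R$ constant stretches, such that
$$
\beta_{j_1}+\cdots+\beta_{j_l}\geq\beta_1+\cdots+\beta_k
\qquad\text{and}\qquad
ZA_{j_1}\cdots A_{j_l}\leq\lambda\cdot ZA_1\cdots A_k .
$$
\end{lemma}
\begin{proof}
Let $\theta=\varepsilon/(1+3N^2)$ and $\Phi_j=ZA_1\cdots A_j$. Since $\Phi_jZ=\Phi_j$, we have $\Phi_0\leq\Phi_1\leq\cdots\leq\Phi_k$ and
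\begin{equation}
\Phi_j(a,q)\leq\Phi_j(a,q')\qquad\text{whenever }(q,q')\in e .
\label{equation_monotone}
\end{equation}
Since $ZA_jZ=A_j$, all internal steps in the class of a state $c$ have the same weight $A_j(c,c)$ in $A_j$.

Call an interval of indices $I=(s,t]$ \emph{short} if $\Phi_t\leq\Phi_s+\theta\Phi_k$. A maximal short interval together with the next index raises some entry by more than $\theta$ times its final value. So we can split $\{1,\ldots,k\}$ greedily into at most $2N^2/\theta+1$ short intervals and singletons. The singletons are kept.

In a short interval $I$, put $\Delta_c=\sum_{j\in I}A_j(c,c)$ for one state $c$ in each class. Delete the indices with $\beta_j\leq0$. Keep each remaining index that has $A_j(c,c)>\theta\Delta_c/(N+1)$ for some $c$; there are at most $N(N+1)/\theta$ of them. For the other indices, consider the vectors $(\beta_j,(A_j(c,c))_c)$. By Carath\'eodory's theorem, their sum is a non-negative combination of at most $N+1$ of them. Round the coefficients up and use them as multiplicities. This replaces $I$ by a bounded number of constant stretches. The sum of the $\beta_j$ does not decrease, and the new sum of the $A_j(c,c)$ is at most $(1+\theta)\Delta_c$. Note also that $\Delta_c\leq\Phi_t(a,c)-\Phi_s(a,c)$ whenever $(a,c)\in e$.

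Consider a path from $a$ to $b$ in the new product, and put $\Omega=\Phi_k(a,b)$. Every state $q$ after the initial step through $Z$ satisfies $(a,q)\in e$ and $\Phi_k(a,q)\leq\Omega$. Suppose that the part of the path belonging to $I=(s,t]$ runs from $q$ to $q'$, and put $\Omega_I=\Phi_t(a,q')-\Phi_s(a,q)\geq0$. These numbers have sum $\Omega$.

If $I$ is one of the singletons, this part weighs at most $\Omega_I$. If $I$ is short and the part has no jump, it weighs at most $(1+\theta)\Omega_I$. Finally, suppose that $I$ is short and the part has a jump. Its internal steps in any one class weigh at most $(1+\theta)\Delta_c\leq2\theta\Omega$ in total. A jump $(x,x')$ in the factor $A_j$ weighs at most
$$
\Phi_j(a,x')-\Phi_{j-1}(a,x)\leq\Phi_s(a,x')-\Phi_s(a,x)+\theta\Omega .
$$
By \eqref{equation_monotone}, the function $\Phi_s(a,\cdot)$ is constant on each class, so these differences telescope. The part therefore weighs at most $\Omega_I+3N\theta\Omega$. Fewer than $N$ parts contain a jump, so the whole path weighs at most $(1+\theta+3N^2\theta)\Omega=\lambda\Omega$.
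\end{proof}

The set of integers is not definable, so we also need real powers.

\begin{lemma}
\label{lemma_powers}
There are an integer $t_0$ and a semialgebraic map $(A,t)\mapsto A^{[t]}$, defined for matrices $A$ with support $e$ and for $t\in\{0,1,\ldots,t_0\}\cup[t_0,\infty)$, such that $A^k\leq A^{[t]}\leq\lambda A^k$ for both $k=\lfloor t\rfloor$ and $k=\lceil t\rceil$.
\end{lemma}
\begin{proof}
For $t\leq t_0$ put $A^{[t]}=A^t$. For $t>t_0$ let $A^{[t]}(a,b)$ be the maximum of $x+(t+1)y$. Here $x$ is the weight of a simple path from $a$ to $b$, possibly without steps, and $y$ is the mean weight of a simple cycle in a class met by that path.

Erasing the cycles from a path with $k\geq N$ steps leaves a simple path that meets the same classes, which shows that $A^k\leq A^{[t]}$. Conversely, any two states in a class are joined by a step. So we can insert turns around the cycle into the simple path to obtain a path with exactly $k$ steps and weight at least $x+(k-2N)y$. It remains to take $t_0$ so large that $t_0+2\leq\lambda(t_0-2N)$.
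\end{proof}

\begin{proposition}
\label{proposition_star}
If $\cL$ is tame and has idempotent support $e$, then $\cL^+=\cL\cup\cL^2\cup\cdots$ is tame.
\end{proposition}
\begin{proof}
Write $\mu=\mu_{\cL^+}$. Choose $M\geq2$ with $\lambda^M\geq2C_0^2/\varepsilon^2$. The sets $\cV=\cL^{M-1}$ and $\cK=\cL\cup\cdots\cup\cL^{M+1}$ are tame by Proposition~\ref{proposition_concatenation}. Let $R$ be given by Lemma~\ref{lemma_rearrange} for $2N$ states. Define
$$
f(D)=f_{\cK}(D)+\sup\ f_{\cK}(X)\cdot f_{\cL}(U_0)\cdot f_{\cK}(Y)\cdot\prod_{i=1}^R\big(f_{\cV}(V_i)\cdot f_{\cL}(U_i)\big)^{t_i},
$$
where the supremum is over all bounds and exponents with
$$
XU_0(V_1U_1)^{[t_1]}\cdots(V_RU_R)^{[t_R]}Y\leq D .
$$
Factors with $t_i=0$ are omitted. The function $f$ is definable, and we verify the two inequalities of Lemma~\ref{lemma_constants}, with a fixed power of $\lambda$ in place of $\lambda$.

We first bound $f$ in terms of $\mu$. Round each $t_i$ up if its base is at least $1$, and down otherwise. Let $k$ be the sum of the rounded exponents. The product of the values does not decrease, and the matrix product with ordinary powers is still at most $D$. The product of the values is thus at most a sum, over tuples of $2k+3$ words with concatenation $w\in\cL^+$, of volumes of subsets of $\{\xi:A(w,\xi)\leq\lambda D\}$. A word of length $n$ occurs only if $n\geq kM$, and then at most
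$\binom{n}{2k+2}\leq\varepsilon^{-2k-2}\lambda^n\leq\varepsilon^{-2}\lambda^{2n}$
times. Hence $f(D)\leq(1+\varepsilon^{-2})\cdot\mu(\lambda^3D)$.

Next we bound $\mu$ in terms of $f$. A word $w\in\cL^+\setminus\cK$ of length $n$ is a product of at least $M+2$ words of $\cL$. Leave out the first and last of these factors. Among the rest, choose a residue class of indices modulo $M$ whose factors have total length at most $n/M$. This gives
$$
w=x\,u_0\,v_1u_1\cdots v_ku_k\,y,\qquad x,y\in\cK,\quad u_j\in\cL,\quad v_j\in\cV,
$$
where $k\leq n/M$ and the $u_j$ have total length $n'\leq n/M$.

Fix $k$. By Lemma~\ref{lemma_rounding}, we may cover the vectors $\xi$ with $A(w,\xi)\leq D$ using at most $C_0^{2k+3}$ sequences of bounds $X,U_0,V_1,U_1,\ldots,V_k,U_k,Y$ for these factors, each with product at most $\lambda D$. Fix one such sequence. Multiplying the $U_j$ by $\lambda\varepsilon$ and the other bounds by $\lambda$ multiplies the volume belonging to $w$ by $\lambda^n\varepsilon^{n'}\geq(2C_0^2)^k$. So the total volume covered by this sequence is at most $(2C_0^2)^{-k}$ times
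\begin{equation}
\mu_{\cK}(\lambda X)\cdot\mu_{\cL}(\lambda\varepsilon U_0)\cdot\mu_{\cK}(\lambda Y)\cdot\prod_{j=1}^k\mu_{\cV}(\lambda V_j)\cdot\mu_{\cL}(\lambda\varepsilon U_j).
\label{equation_box}
\end{equation}

Write $\overline{A}=ZAZ$. Apply Lemma~\ref{lemma_rearrange} to the block diagonal matrices with blocks $\overline{V}_j$ and $\overline{U}_j$, taking for $\beta_j$ the logarithm of the $j$th factor of the product in \eqref{equation_box}. If some $\beta_j$ is infinite, use an arbitrarily large real number in its place. Let $j_1,\ldots,j_l$ be the resulting sequence. By splitting the weight of a path into the part from the matrices $U_j$ and the rest, we obtain
$$
X(\varepsilon U_0)V_{j_1}(\varepsilon U_{j_1})\cdots V_{j_l}(\varepsilon U_{j_l})Y
\leq XZ\overline{V}_{j_1}\cdots\overline{V}_{j_l}Y+\varepsilon\cdot\overline{U}_0Z\overline{U}_{j_1}\cdots\overline{U}_{j_l}.
$$
For the original sequence $1,\ldots,k$, each of the two products on the right is at most $XU_0V_1U_1\cdots V_kU_kY\leq\lambda D$. For the new sequence each is therefore at most $\lambda^2D$, and the right-hand side is at most $\lambda^3D$. The factor $\lambda$ in \eqref{equation_box} and the passage to the powers of Lemma~\ref{lemma_powers} each cost one more factor $\lambda$. Hence \eqref{equation_box} is at most $f(\lambda^5D)$. Summing over the sequences of bounds and over $k$, and adding $\mu_{\cK}(D)$, gives $\mu(D)\leq(1+2C_0^3)\cdot f(\lambda^5D)$.
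\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_definable}]
Let $\cL_{s,h}$ be the set of words of support $s$ that have a factorization tree of height at most $h$. The sets $\cL_{s,0}$ are finite. The set $\cL_{s,h+1}$ is the union of $\cL_{s,h}$, the sets $\cL_{s',h}\cL_{s'',h}$ with $s's''=s$ and, if $s$ is idempotent, the set $\cL_{s,h}^+$. By Propositions~\ref{proposition_concatenation} and~\ref{proposition_star} all these sets are tame. By Theorem~\ref{theorem_Simon}, so is the set $\cL_s$ of all words of support $s$.

Call $(a,b)$ \emph{accepting} if $a$ is an initial state and $b$ is a final state. A word is valid exactly when its support contains an accepting pair. In that case the largest accepting entry of $A(w,\xi)$ is the largest sum of $\xi$ over a chain. Stanley's theorem and monotone convergence now give
$$
P(z)=\sum_s\ \sup\{\mu_{\cL_s}(D) \::\: D(a,b)\leq z\text{ for all accepting }(a,b)\},
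$$
where $s$ ranges over the supports of valid words. Replacing $\mu_{\cL_s}$ by $f_{\cL_s}$ gives the function $f$.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[End of the proof of Theorem~\ref{theorem_main}]
We assume that $a_1>0$ and show that the bounded sequence $\phi_n$ in \eqref{equation_phi} converges. The function $P$ is entire. Put $y(t)=t^{-1}\log P(e^{g(t)})$ for real $t\geq1$.

Given $\lambda>1$, take $f$ from Theorem~\ref{theorem_definable} and put $\nu=\lambda^{1/a_1}$. Since $\lambda e^{g(t)}\leq e^{g(\nu t)}$, the function $t^{-1}\log f(e^{g(t)})$ lies between $y(t)$ and $\nu\cdot y(\nu t)$. It is definable, so it has a limit. Thus $\limsup y\leq\nu\cdot\liminf y$. Letting $\lambda$ tend to $1$, we see that $y(t)$ has a limit.

The $n$th term of $P(e^{g(t)})$ is $\exp\big(n(g(t)-g(n)-\phi_n)\big)$. Let $\delta>0$ be small. The terms with $n>t/\delta$ are at most $e^{-n}$. By \eqref{equation_Lipschitz}, those with $n<\delta t$ are at most $\exp(O(t\delta\log(1/\delta)))$. In the remaining range we have $g(t)-g(n)=-a_1\log(n/t)+o(1)$ uniformly. Hence, for a sufficiently small fixed $\delta$,
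\begin{equation}
y(t)=\max_{\delta\leq n/t\leq1/\delta}\left(-\frac nt\cdot\Big(a_1\log\frac nt+\phi_n\Big)\right)+o(1),
\label{equation_Laplace}
\end{equation}
because this maximum is bounded below by a positive constant that does not depend on $\delta$.

Let $\phi=\liminf\phi_n$. The strictly concave function $\Psi(s)=-s(a_1\log s+\phi)$ has a unique maximum point $s_0$, which we may assume lies in $(\delta,1/\delta)$. Equation \eqref{equation_Laplace} gives $\limsup y=\Psi(s_0)$. Since $y$ has a limit, the maximizing index $n(t)$ must satisfy $n(t)/t\to s_0$ and $\phi_{n(t)}\to\phi$.

Now fix a small $\theta>0$. For large $n$ put $n'=n((1+2\theta)n/s_0)$, where $n(\cdot)$ is the maximizing index. Then $\theta n\leq n'-n\leq3\theta n$ and $\phi_{n'}=\phi+o(1)$. Inserting \eqref{equation_phi} into $p_{n'}\leq p_n\cdot p_{n'-n}$ gives
$$
n\phi_n\leq n'\phi_{n'}-(n'-n)\phi_{n'-n}+n\big(g(n')-g(n)\big)+(n'-n)\big(g(n')-g(n'-n)\big).
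$$
By \eqref{equation_Lipschitz} we obtain $\limsup\phi_n\leq\phi+O(\theta\log(1/\theta))$. Hence $\phi_n\to\phi$, and \eqref{equation_main} holds with $c=e^{-\phi}$.
\end{proof}

\section{Realizing the exponents}
\label{section_converse}

In this section the \emph{cost} of a system of inequalities is the negative logarithm of the probability that a uniform random point of $[0,1]^n$ satisfies it. A chain of $\ell$ entries costs $\log\ell!=\ell\log\ell+O(\ell)$. We use the following remark several times. Suppose that the entries are divided into a bounded number of groups, and that every inequality between two groups goes from the earlier group to the later one. Then dropping these inequalities changes the cost by $O(n)$, since confining each group to its own subinterval makes them automatic.

\subsection{Two examples}
\label{section_examples}

Let the allowed patterns in $\Sym_{m+1}$ be those with exactly one descent, subject to $\tau_{m+1}<\tau_1$ when the descent is in the last place. In an avoiding permutation the descents are exactly $m$ apart. The only further condition is that the first entry of each run of length $m$ exceeds the entry following that run. These entries form a chain of length $n/m+O(1)$, and the rest form chains of bounded length. So $-\log p_n=(n/m)\log n+O(n)$, which proves the last assertion of Theorem~\ref{theorem_converse}.

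In Example~\ref{example_log} the allowed patterns are $123$, $213$ and $231$. From the third entry on, each entry is either larger or smaller than both of its two predecessors, and no two small entries are adjacent. If $123$ occurs $q$ times, the large entries form a chain of length $(n+q)/2+O(1)$. The small entries form at most $q+1$ decreasing chains, of lengths $\ell_i$, separated by the occurrences of $123$. The cost of a given sequence of patterns is therefore
$$
\frac{n+q}{2}\cdot\log n+\sum_i\ell_i\log\ell_i+O(n).
$$
By \eqref{equation_tradeoff} this is at least $\frac n2\log n+\frac n2\log\log n-O(n)$, and taking all $\ell_i$ close to $\log n$ attains this bound. Hence $a_1=a_2=1/2$.

\subsection{The general construction}

\begin{proof}[Proof of Theorem~\ref{theorem_converse}]
We may assume that $a_k>0$. Choose an integer $b$ such that all the numbers $ba_i$ are integers and $ba_1,ba_k\geq3k$. For $1\leq t\leq k$, a \emph{run of level $t$} is an increasing sequence of $tb$ entries. It is cut into consecutive segments: first $A_1,\ldots,A_k$, then $B_i^-,B_i,B_i^+$ for each $1<i<k$, and last a possibly empty free segment. If $k=1$, let $|A_1|=ba_1$. If $k\geq2$, start from the sizes
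$$
|A_1|=t(ba_1-3(k-2)),\qquad|A_k|=t(ba_k-(k-2)),
$$
$$
|A_i|=t(ba_i+1),\qquad|B_i^-|=|B_i|=|B_i^+|=t\qquad(1<i<k),
$$
and, when $t<k$, decrease $|A_k|$ by one and increase $|A_t|$ by one. In all cases the free segment has $tb(1-a_1-\cdots-a_k)$ entries.

Two adjacent runs are \emph{$i$-linked} if both have level at least $i$. This relation cuts a sequence of runs into \emph{$i$-blocks}, and a run of level less than $i$ is an $i$-block by itself. A sequence of runs is \emph{good} if each run and its successor obey the following rules, for all $i$ for which the segments exist.
\begin{enumerate}
\item[(1)] If they are $i$-linked, each of $A_i$, $B_i^-$ and $B_i^+$ lies entirely above the same segment of the successor.
\item[(2)] If they are $k$-linked, $B_i$ lies entirely above $B_i$ of the successor.
\item[(3)] If they are not $i$-linked, $B_i^-$ lies entirely above $B_i^+$ of the successor.
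\end{enumerate}
Rule (1) for $i=1$ forces a descent after each run but the last. So the runs are the maximal increasing factors, and their lengths determine their levels.

Let $m=2kb+1$, and let $S$ consist of the patterns of length $m+1$ that occur in no good sequence. Good sequences avoid $S$. Conversely, consider a long $S$-avoiding sequence. Its maximal increasing factors have length at most $kb$. Any two adjacent ones, together with one more entry on each side, fit into $m+1$ consecutive places. Hence deleting the first and last of these factors leaves a good sequence.

\emph{The cost of a sequence of levels.} Fix the levels of the runs, with $n$ entries in total. For a given run, let $\ell_i$ be the number of runs in its $i$-block, so that $\ell_1$ is the number of all runs. By the remark at the start of this section, we may treat separately the entries in the segments $A_i$, those in the segments $B_i^-,B_i,B_i^+$, and the free entries.

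A free entry costs $O(1)$. The segments $A_i$ form one chain in each $i$-block, so each of their entries costs $\log\ell_i+O(1)$. For the segments $B_i^-,B_i,B_i^+$, rules (1) and (3) force the entries of each $i$-block to lie above those of the next. This event implies rule (3), it costs $\log(\ell_1/\ell_i)+O(1)$ per entry, and it leaves the orders inside the blocks uniform and independent. Inside an $i$-block the remark applies again. The segments $B_i^-$ form one chain, as do the segments $B_i^+$, and the segments $B_i$ form one chain in each $k$-block. In total, an entry of $B_i^\pm$ costs $\log\ell_1+O(1)$ and an entry of $B_i$ costs $\log(\ell_1\ell_k/\ell_i)+O(1)$.

Now add these costs, recalling that $\ell_k=1$ for a run of level $t<k$. The total is $\Gamma+O(n)$, where a run of level $t$ contributes to $\Gamma$ the amount
$$
tb\cdot(a_1\log\ell_1+\cdots+a_k\log\ell_k)+
\begin{cases}\log\ell_t&\text{if }t<k,\\0&\text{if }t=k.\end{cases}
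$$

\emph{The minimum of $\Gamma$.} Put $h_i=a_iL_1+\cdots+a_kL_{k-i+1}$. Consider an $i$-block of $\ell$ runs of level at least $i$, with $n$ entries. Let $\Gamma_i$ be the sum of the terms contributed by its runs that involve $\ell_i,\ldots,\ell_k$. We claim that $\Gamma_i\geq n\cdot h_i(\ell)-O(n)$, and that for every $\ell$ some choice of levels attains this bound up to $O(n)$.

The claim is clear for $i=k$. For $i<k$, suppose that $q$ runs have level $i$. They cut the block into at most $q+1$ sub-blocks of runs of higher level, and
$$
\Gamma_i=na_i\log\ell+q\log\ell+\sum_{\text{sub-blocks}}\Gamma_{i+1}.
$$
Apply \eqref{equation_tradeoff}, with $h=h_{i+1}$, $y=\log\ell$ and $\gamma=1/(2kb)$, to the number of runs in each sub-block and to each single run of level $i$. There are at most $2q+1$ such pieces. By induction we get
$$
n\cdot h_{i+1}(\log\ell)\leq\sum_{\text{sub-blocks}}\Gamma_{i+1}+\frac{2q+1}{2}\cdot\log\ell+O(n),
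$$
which is the claimed inequality. It is attained by placing runs of level $i$ at intervals of about $\log\ell$ and choosing the sub-blocks optimally.

There are $e^{O(n)}$ sequences of levels. Hence $p_n\leq\exp(-n\cdot h_1(n)+O(n))$ for all $n$, and the reverse inequality holds for infinitely many $n$. Two gauges whose difference is bounded along an unbounded sequence are equal. So the gauge of $S$ is $h_1$, and Theorem~\ref{theorem_main} completes the proof.
\end{proof}

\section{Concluding remarks}

When $r(T)=0$, our proof shows that the constant $c$ exists but gives no formula for it. Is $c$ always computable, and is it an eigenvalue of some natural operator?

Theorem~\ref{theorem_main} determines $\alpha_n(S)$ up to a factor $e^{o(n)}$. The number of involutions contains a factor $e^{\sqrt n}$, so in the Volterra case the remaining factor can be larger than any polynomial. Which factors can occur?

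The construction in Section~\ref{section_converse} uses long patterns. For a fixed $m$ only finitely many sequences of exponents occur, and we have not characterized them. In particular, Example~\ref{example_log} attains the bound $k\leq m$ for $m=2$, but we do not know whether it is attained for every $m$.

\begin{thebibliography}{99}

\bibitem{ABD}
{\sc E.\ Asarin, N.\ Basset and A.\ Degorre,} Entropy of regular timed languages, {\em Inform.\ and Comput.} {\bf 241} (2015), 142--176.

\bibitem{Basset_Asarin}
{\sc N.\ Basset and E.\ Asarin,} Thin and thick timed regular languages, in {\em FORMATS 2011}, Lecture Notes in Comput.\ Sci.\ {\bf 6919}, Springer, 113--128.

\bibitem{Buchi}
{\sc J.\ R.\ B\"uchi,} Weak second-order arithmetic and finite automata, {\em Z.\ Math.\ Logik Grundlagen Math.} {\bf 6} (1960), 66--92.

\bibitem{Colcombet_Daviaud}
{\sc T.\ Colcombet and L.\ Daviaud,} Approximate comparison of distance automata, in {\em STACS 2013}, LIPIcs {\bf 20}, 574--585.

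\bibitem{CDZ}
{\sc T.\ Colcombet, L.\ Daviaud and F.\ Zuleger,} Size-change abstraction and max-plus automata, in {\em MFCS 2014}, Lecture Notes in Comput.\ Sci.\ {\bf 8634}, Springer, 208--219.

\bibitem{van_den_Dries}
{\sc L.\ van den Dries,} {\em Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{Ehrenborg}
{\sc R.\ Ehrenborg,} Cyclically consecutive permutation avoidance, {\em SIAM J.\ Discrete Math.} {\bf 30} (2016), 1385--1390.

\bibitem{Ehrenborg_Jung}
{\sc R.\ Ehrenborg and J.\ Jung,} Descent pattern avoidance, {\em Adv.\ in Appl.\ Math.} {\bf 49} (2012), 375--390.

\bibitem{EKP}
{\sc R.\ Ehrenborg, S.\ Kitaev and P.\ Perry,} A spectral approach to consecutive pattern-avoiding permutations, {\em J.\ Comb.} {\bf 2} (2011), 305--353.

\bibitem{Elizalde}
{\sc S.\ Elizalde,} Asymptotic enumeration of permutations avoiding generalized patterns, {\em Adv.\ in Appl.\ Math.} {\bf 36} (2006), 138--155.

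\bibitem{Elizalde_survey}
{\sc S.\ Elizalde,} A survey of consecutive patterns in permutations, arXiv:1504.07265.

\bibitem{Elizalde_Noy}
{\sc S.\ Elizalde and M.\ Noy,} Consecutive patterns in permutations, {\em Adv.\ in Appl.\ Math.} {\bf 30} (2003), 110--125.

\bibitem{Kahn_Kim}
{\sc J.\ Kahn and J.\ H.\ Kim,} Entropy and sorting, {\em J.\ Comput.\ System Sci.} {\bf 51} (1995), 390--399.

\bibitem{Kitaev}
{\sc S.\ Kitaev,} Multi-avoidance of generalised patterns, {\em Discrete Math.} {\bf 260} (2003), 89--100.

\bibitem{Schaefer}
{\sc H.\ H.\ Schaefer,} {\em Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{Simon}
{\sc I.\ Simon,} Factorization forests of finite height, {\em Theoret.\ Comput.\ Sci.} {\bf 72} (1990), 65--94.

\bibitem{Stanley}
{\sc R.\ P.\ Stanley,} Two poset polytopes, {\em Discrete Comput.\ Geom.} {\bf 1} (1986), 9--23.

\bibitem{Wilkie}
{\sc A.\ J.\ Wilkie,} Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, {\em J.\ Amer.\ Math.\ Soc.} {\bf 9} (1996), 1051--1094.

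\end{thebibliography}

\end{document}
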